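\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asm}{Assumption}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\nf}[1]{#1{\downarrow}}
\newcommand{\quot}{\C/\Sigma}
\newcommand{\loc}{\C[\Sigma^{-1}]}
\newcommand{\To}{\Rightarrow}

\begin{document}
\title{Coherent Presentations through Normalization Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A presentation modulo describes a category, possibly monoidal, by generators
  and relations, some of the morphism generators being meant as equations
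  between objects. Curien and Mimram proved that, under four assumptions, it
  makes no difference whether those generators are collapsed, inverted, or
  avoided by keeping only the objects in normal form. We give a short and
  self-contained proof, in which both comparisons come from the construction of
  a normalization functor. On the localization, this functor is given by a
  formula, and the coherence theorem turns out to need only a part of the first
  assumption. On the presented category, it is defined by recursion on the
  weight of generators. No global cylinder property or calculus of fractions is
  involved, and compatibility with the tensor product is automatic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The objects of a monoidal category given by generators and relations form a
free monoid. In order to describe other monoidal categories, Curien and
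Mimram~\cite{CM17}, continuing work of Clerc and Mimram~\cite{CM15}, single out
some morphism generators as \emph{equational}: these rewrite objects, and are
intended to identify them. For instance, one obtains two commuting objects $a$
and $b$ by declaring a generator $ba\to ab$ to be equational. Writing $\C$ for
the category presented in the usual sense and $\Sigma$ for the equational
generators, such a declaration can be interpreted as describing
\begin{itemize}
\item the full subcategory $\nf\C$ on the objects which cannot be rewritten
  (here, the words $a^ib^j$),
\item the quotient $\quot$, or
\item the localization $\loc$.
\end{itemize}
The main result of~\cite{CM17} is that, under four assumptions, the first two
categories are isomorphic and the last two are equivalent, both for categories
and for monoidal categories. The equivalence is called the \emph{coherence
theorem}. Our purpose is to give a simpler proof of all these statements.

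The original proof first shows that a rewriting system on zig-zags is
convergent, so that residuals of paths are well defined. A second rewriting
system, on 2-cells, provides a global cylinder property. This property is used
to compare $\nf\C$ with the quotient, and to show that equational morphisms are
epi and admit a calculus of fractions~\cite{GZ67}. The localization is finally
computed with fractions and compared with~$\nf\C$.

We replace these steps by one observation: a functor which sends every object to
its normal form, compatibly with the normalization paths, is a quotient functor,
and is monoidal whenever this makes sense. On the localization, such a functor
is obtained by conjugation. This proves the coherence theorem from termination
and the confluence diagrams between equational generators alone, without
cylinders or weights. On~$\C$, we define the functor on generators by recursion.
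Since its values are morphisms between normal forms, we never have to show that
residuation preserves the equivalence of paths, which was the difficult point.

The closest later work is Mimram's study of relative coherence~\cite{Mim25},
where the morphisms to be collapsed are invertible from the start. It is shown
there that the quotient by a subgroupoid is an equivalence exactly when parallel
morphisms of the subgroupoid are equal, and that this can be established by
rewriting. Applying those results inside $\loc$ would give another route to
Theorem~\ref{thm:loc}, and we claim no novelty for conjugation by normalization
paths. The points made here are that this suffices for the coherence theorem
of~\cite{CM17}, including its monoidal form, and that a direct recursion does
the same job in~$\C$, where inverses are not available. The tools are classical.
Lemma~\ref{lem:newman} is the coherent form of Newman's
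lemma~\cite{New42,SOK94}, with Huet's proof~\cite{Hue80}. The cube law comes
from the theory of residuals~\cite{Lev78}, and its use in a noetherian induction
from word reversing~\cite{Deh00}. Recursion along chosen rewriting steps is
familiar from normalization strategies~\cite{GM12}, and the tensor product of
normal forms follows the pattern of Day's reflection theorem~\cite{Day72}.

We first fix the terminology (Section~\ref{sec:pres}) and introduce the
assumptions (Section~\ref{sec:confl}). We then define normalization functors
(Section~\ref{sec:norm}), and construct one on the localization
(Section~\ref{sec:loc}) and one on the presented category
(Section~\ref{sec:nf}). Monoidal categories are treated last
(Section~\ref{sec:mon}).

\section{Presentations modulo}
\label{sec:pres}

\subsection{Steps and relations}

\begin{defi}
  A \emph{presentation modulo} $P$ consists of a graph, whose vertices and edges
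  are called \emph{objects} and \emph{steps}, a set $\Sigma$ of
  \emph{equational} steps, and a set of \emph{relations} $\alpha:p\To q$ between
  parallel paths.
\end{defi}

\noindent
A \emph{derivation} is a finite sequence of paths, each obtained from the
previous one by replacing an occurrence of one side of a relation by the other
side. We write $p\approx q$ when there is a derivation from $p$ to~$q$, and $\C$
for the category of paths modulo~$\approx$. A path is \emph{equational} when all
its steps are, and its class in~$\C$ is then also called equational. An object
is \emph{normal} when no equational step starts from it.

\subsection{The three categories}

The \emph{category of normal forms} $\nf\C$ is the full subcategory of~$\C$ on
normal objects. The \emph{quotient} $Q:\C\to\quot$ sends equational morphisms to
identities, and every functor with this property factors uniquely through it.
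The \emph{localization} $L:\C\to\loc$ is defined likewise, with isomorphisms in
place of identities. It is presented by adjoining an inverse for each equational
step, and thus has the same objects as~$\C$.

\begin{defi}
  The presentation $P$ is \emph{coherent} when the functor $G:\loc\to\quot$
  determined by $GL=Q$ is an equivalence.
\end{defi}

\section{Confluence assumptions}
\label{sec:confl}

Our four assumptions come in the same order as those of~\cite[Section~3]{CM17},
and are implied by them. We begin with the part of the first one which suffices
for coherence.

\subsection{Convergence}

\begin{defi}
  \label{def:conv}
  The presentation $P$ is \emph{convergent} when it has no infinite equational
  path and, for all coinitial equational steps $e$ and $f$, there are equational
  paths $r$ and $s$ such that $r\circ e\approx s\circ f$.
\end{defi}

\begin{lem}
  \label{lem:newman}
  Let $P$ be convergent. Every object $x$ has an equational path to a normal
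  object. All such paths have the same target $\hat x$ and the same class
  $u_x:x\to\hat x$ in~$\C$.
\end{lem}
\begin{proof}
  Existence follows from termination, which also allows us to prove uniqueness
  by induction on~$x$. If $x$ is normal, the only such path is empty. Otherwise,
  consider two of them, $v\circ e$ and $w\circ f$, with $e$ and $f$ steps. Take
  $r$ and $s$ as in Definition~\ref{def:conv}, and an equational path $t$ from
  their target to a normal object. By induction, $v\approx t\circ r$ and
  $w\approx t\circ s$, whence $v\circ e\approx w\circ f$.
\end{proof}

\noindent
In particular, $u_x=\id_x$ when $x$ is normal, and every equational morphism
$v:x\to y$ satisfies
\begin{equation}
  \label{eq:triangle}
  \hat y=\hat x\qquad\qquad u_y\circ v=u_x.
\end{equation}

\subsection{Residuals}

\begin{asm}
  \label{asm:res}
  There is no infinite equational path. For every unordered pair of distinct
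  coinitial steps $e$ and $g$, at least one of which is equational, we are given
  paths $g/e$ and $e/g$, the \emph{residuals} of $g$ and of~$e$, such that
  $(g/e)\circ e$ and $(e/g)\circ g$ are the two sides of a relation:
  \[
    \xymatrix{
      x'\ar[r]^{g/e}\ar@{}[dr]|{\approx}&z\\
      x\ar[u]^e\ar[r]_g&y\ar[u]_{e/g}
    }
  \]
  The residual of an equational step is equational. We also set $e/e=\id$.
\end{asm}

\noindent
When both steps are equational, so are both residuals, a convention which is
also in force in~\cite{CM17} (see the proof of Theorem~4.2 there).
Assumption~\ref{asm:res} thus implies convergence.

A \emph{weight} on a set is a function to a monoid, written additively, with a
well-founded partial order for which $0$ is least and addition is strictly
monotone in each argument. A finite sequence is weighted by the sum of the
weights of its terms, so that no term is heavier than the sequence.

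\begin{asm}
  \label{asm:w1}
  There is a weight $\omega_1$ on steps such that $\omega_1(g/e)<\omega_1(g)$
  for every step $g$ and coinitial equational step $e\neq g$.
\end{asm}

Given coinitial paths $p$ and $q$, one of which is equational, we write $p/q$
for the result of a finite computation from the residuals of steps, using the
rules
\begin{gather*}
  p/p=\id\qquad\qquad p/\id=p\qquad\qquad\id/q=\id\\
  (p_2\circ p_1)/q=(p_2/(q/p_1))\circ(p_1/q)
  \qquad\qquad
  p/(q_2\circ q_1)=(p/q_1)/q_2.
\end{gather*}
By induction on the computation, $p/q$ is equational when $p$ is. We will not
need to know that a result always exists, nor that it is unique: an assumption
which mentions residuals only asks for some computations with the stated
outcome. The following fact is enough.

\begin{lem}
  \label{lem:subst}
  If $v$ is equational, the list of steps of $p/v$ is obtained from that of~$p$
  by finitely many \emph{substitutions}, each replacing a step $g$ by the steps
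  of $g/e$, for some equational step $e$ coinitial with~$g$.
\end{lem}
\begin{proof}
  By induction on the computation. A residual of steps is one substitution. The
  first rule erases equational steps, which amounts to replacing each such $e$
  by~$e/e$. The next two leave the list unchanged. The fourth treats $p_1$ and
  $p_2$ separately, along the equational paths $v$ and $v/p_1$, and the fifth
  performs two sequences of substitutions in succession.
\end{proof}

\subsection{Cylinders}

\begin{asm}
  \label{asm:cyl}
  The following two conditions hold.
  \begin{enumerate}
  \item For every non-equational step $g$ and distinct equational steps $e$
    and~$f$, all coinitial, we have the \emph{cube law}
    \[
      (g/e)/(f/e)=(g/f)/(e/f).
    \]
  \item For every relation $\alpha:p\To q$ and coinitial equational step~$e$, we
    are given a derivation $\alpha/e$ from $p/e$ to~$q/e$.
  \end{enumerate}
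\end{asm}

\begin{asm}
  \label{asm:w2}
  There is a weight $\omega_2$ on relations such that
  $\omega_2(\alpha/e)<\omega_2(\alpha)$ for all $\alpha$ and $e$ as above, a
  derivation being weighted as the sequence of relations it uses.
\end{asm}

\begin{rem}
  \label{rem:cyl}
  Consider a pair $(f,\alpha)$ of a step and a coinitial relation
  $\alpha:p\To q$, where $f$ is equational or both $p$ and $q$ are. We say that
  it \emph{has a cylinder} when $f/p=f/q$ and there is a derivation $\alpha/f$
  from $p/f$ to~$q/f$. In~\cite{CM17}, all such pairs are required to have
  cylinders, with $\omega_2(\alpha/f)<\omega_2(\alpha)$. We keep only a part of
  this requirement. Condition~(1) is the equality $g/p=g/q$ for the relation
  between $p=(f/e)\circ e$ and $q=(e/f)\circ f$, and condition~(2) retains only
  the derivation when the step is equational.
\end{rem}

\section{Comparing the three categories}

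Throughout this section, $P$ is convergent.

\subsection{Normalization functors}
\label{sec:norm}

Let $\A$ be a category equipped with a functor $\C\to\A$ which is the identity
on objects; we have $\C$ and $\loc$ in mind. The images of equational morphisms
are still called equational and keep their names. We write $\nf\A$ for the full
subcategory of~$\A$ on normal objects.

\begin{defi}
  A \emph{normalization functor} is a functor $N:\A\to\nf\A$ which sends each
  object $x$ to~$\hat x$, sends equational morphisms to identities, and
  satisfies, for every $f:x\to y$,
  \begin{equation}
    \label{eq:square}
    Nf\circ u_x=u_y\circ f
    \qquad\qquad
    \vcenter{\xymatrix{
      \hat x\ar[r]^{Nf}&\hat y\\
      x\ar[u]^{u_x}\ar[r]_f&y\ar[u]_{u_y}
    }}
  \end{equation}
\end{defi}

\begin{prop}
  \label{prop:quot}
  A normalization functor $N$ restricts to the identity on~$\nf\A$, and every
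  functor $H$ on $\A$ sending equational morphisms to identities factors
  uniquely through~$N$.
\end{prop}
\begin{proof}
  When $x$ and $y$ are normal, \eqref{eq:square} reads $Nf=f$. The only possible
  factor is therefore the restriction of $H$ to~$\nf\A$. It is indeed a factor,
  since applying $H$ to~\eqref{eq:square} gives $HNf=Hf$.
\end{proof}

\subsection{Normalizing in the localization}
\label{sec:loc}

\begin{thm}
  \label{thm:loc}
  Every convergent presentation modulo is coherent. In particular,
  Assumption~\ref{asm:res} implies coherence.
\end{thm}
\begin{proof}
  In $\A=\loc$ the morphisms $u_x$ are invertible, and by~\eqref{eq:triangle}
  the formula
  \[
    Nf=u_y\circ f\circ u_x^{-1}
  \]
  defines a normalization functor. A functor on $\C$ sending equational
  morphisms to identities factors uniquely through~$L$, and its factor in turn
  factors uniquely through~$N$ by Proposition~\ref{prop:quot}. Hence
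  $NL:\C\to\nf\A$ is a quotient functor, and we may take $Q=NL$ and $G=N$. The
  inclusion $F:\nf\A\to\A$ satisfies $GF=\Id$, and \eqref{eq:square} says that
  $u$ is a natural isomorphism $\Id\To FG$.
\end{proof}

\begin{rem}
  This contains~\cite[Theorem~4.5]{CM17}. A remark in Section~3.1 of that
  article suggests that the first assumption is not sufficient for coherence.
  However, the example invoked there has a cycle of equational steps, which this
  assumption excludes.
\end{rem}

\subsection{Normalizing in the presented category}
\label{sec:nf}

\begin{thm}
  \label{thm:nf}
  Under Assumptions~\ref{asm:res} to~\ref{asm:w2}, the category $\C$ has a
  normalization functor. Consequently, $Q$ restricts to an isomorphism
  $\nf\C\to\quot$, and $L$ restricts to an equivalence $\nf\C\to\loc$.
\end{thm}
\begin{proof}
  Choose an equational step $e_x$ out of each non-normal object~$x$. We define a
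  morphism $Ng:\hat x\to\hat y$ of~$\C$ for each step $g:x\to y$, extending $N$
  to paths by composition:
  \[
    Ng=
    \begin{cases}
      \id_{\hat x}&\text{if $g$ is equational,}\\
      u_y\circ g&\text{if $x$ is normal,}\\
      N(g/e_x)&\text{otherwise.}
    \end{cases}
  \]
  This is a recursion on $\omega_1(g)$ by Assumption~\ref{asm:w1}, and sources
  and targets match by~\eqref{eq:triangle}. We obtain a functor on paths, about
  which we make three claims.

  \smallskip
  \emph{(a) Every path satisfies~\eqref{eq:square}.} Since squares compose, it
  is enough to consider a step~$g$, and we use induction on~$\omega_1(g)$. The
  first case of the definition follows from~\eqref{eq:triangle} and the second
  from $u_x=\id$. In the third, writing $e=e_x:x\to x'$ and $z$ for the target
  of~$g/e$, we have in~$\C$
  \[
    Ng\circ u_x
    =N(g/e)\circ u_{x'}\circ e
    =u_z\circ(g/e)\circ e
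    =u_z\circ(e/g)\circ g
    =u_y\circ g.
  \]

  \smallskip
  \emph{(b) We have $N(p/v)=Np$ whenever $v$ is equational.} By
  Lemma~\ref{lem:subst}, it is enough to show $N(g/f)=Ng$ for a step $g:x\to y$
  and a coinitial equational step~$f$. We use induction on~$\omega_1(g)$. If $g$
  is equational, both sides are identities. Otherwise $Ng=N(g/e)$ with $e=e_x$,
  and we may suppose $f\neq e$. The steps of $g/e$ and of $g/f$ are strictly
  lighter than~$g$, and so are all the steps produced from them by
  substitutions. By induction, these substitutions do not change the composite
  of the images under~$N$. Lemma~\ref{lem:subst} and the cube law thus give
  \[
    N(g/f)=N\bigl((g/f)/(e/f)\bigr)=N\bigl((g/e)/(f/e)\bigr)=N(g/e)=Ng.
  \]

  \smallskip
  \emph{(c) We have $Np=Nq$ for every relation $\alpha:p\To q:x\to y$.} We use
  induction on~$\omega_2(\alpha)$. If $x$ is normal, (a) gives
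  $Np=u_y\circ p=u_y\circ q=Nq$. Otherwise, $\alpha/e_x$ only uses relations
  strictly lighter than~$\alpha$, so that (b) and the induction hypothesis give
  \[
    Np=N(p/e_x)=N(q/e_x)=Nq.
  \]

  \smallskip
  By (c), $N$ induces a functor $\C\to\nf\C$, which is a normalization functor
  by~(a). By Proposition~\ref{prop:quot}, we have $Q=KN$ for an isomorphism~$K$,
  which is the restriction of $Q$ to~$\nf\C$. The claim about $L$ follows from
  $GL=Q$ and Theorem~\ref{thm:loc}.
\end{proof}

\noindent
By (a) and (b), we have $Np=u_z\circ(p/u_x)$, where $z$ is the target
of~$p/u_x$, so that $N$ is the functor of~\cite[Theorem~4.2]{CM17}. In contrast
with coherence, this theorem does need some cylinder condition.

\begin{exa}
  Take steps $e,g:x\to y$ and $h:y\to y$, with only $e$ equational, and
  relations $e\To g$ and $h\circ e\To g$. Assumptions~\ref{asm:res}
  and~\ref{asm:w1} hold with $g/e=h$ and $e/g=\id$, and the presentation is
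  coherent. The quotient is the terminal category, whereas $\nf\C$ is the free
  monoid on~$h$.
\end{exa}

\section{Extension to monoidal categories}
\label{sec:mon}

\subsection{Monoidal presentations}

Monoidal categories are supposed to be strict, with unit~$I$. A \emph{monoidal
presentation modulo} consists of an alphabet, generators $g:y\to y'$ between
words, some of which are equational, and relations between parallel paths of
steps. A step is here a generator in context $xgz:xyz\to xy'z$, and is
equational when $g$ is.

These data have an \emph{underlying} presentation modulo in the sense of
Section~\ref{sec:pres}. Its objects are the words, and its relations are the
given ones in all contexts, together with the \emph{exchange relations}
\[
  \chi_{g,h}:(yh)\circ(gx')\To(gy')\circ(xh)
\]
for steps $g:x\to y$ and $h:x'\to y'$. Contexts preserve~$\approx$, and exchange
extends from steps to paths by iteration. The category $\C$ is thus monoidal,
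and is by definition the presented monoidal category. Its equational morphisms
are closed under tensor product.

The quotient and the localization are now defined by their universal properties
among strict monoidal functors. The localization is again presented by adjoining
inverses for the equational generators. Convergence and
Assumptions~\ref{asm:res} to~\ref{asm:w2} refer to the underlying presentation.

\subsection{The monoidal comparison}

\begin{prop}
  \label{prop:mon}
  Suppose that $\C\to\A$ is a strict monoidal functor, and let $N$ be a
  normalization functor on~$\A$. Then $\nf\A$ is monoidal, with tensor product
  $f\boxtimes g=N(f\otimes g)$ and unit~$\hat I$, and $N$ is strict monoidal. In
  Proposition~\ref{prop:quot}, if $H$ is strict monoidal then so is its factor.
\end{prop}
\begin{proof}
  Take the tensor product of the squares~\eqref{eq:square} for two morphisms $f$
  and~$g$, and apply~$N$. The vertical sides are equational and become
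  identities, so that
  \[
    Nf\boxtimes Ng=N(Nf\otimes Ng)=N(f\otimes g).
  \]
  Since $N$ is surjective on objects and on morphisms, the bifunctor $\boxtimes$
  inherits the associativity and unit laws from~$\otimes$, and $N$ is strict
  monoidal. Finally, the factor of $H$ is its restriction, and $HN=H$ gives
  $H(f\boxtimes g)=Hf\otimes Hg$ and $H\hat I=HI$.
\end{proof}

\begin{thm}
  \label{thm:mon}
  Let $P$ be a monoidal presentation modulo.
  \begin{enumerate}
  \item If $P$ is convergent, the canonical strict monoidal functor
    $G:\loc\to\quot$ is an equivalence. There is a strong monoidal functor $F$
    with $GF=\Id$ and a monoidal natural isomorphism $\Id\To FG$.
  \item Under Assumptions~\ref{asm:res} to~\ref{asm:w2}, the functor $Q$
    moreover restricts to a strict monoidal isomorphism
    $(\nf\C,\boxtimes,\hat I)\to\quot$.
  \end{enumerate}
\end{thm}
\begin{proof}
  (1) On the monoidal localization $\A$, put $Nf=u_y\circ f\circ u_x^{-1}$ as
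  before. By Propositions~\ref{prop:quot} and~\ref{prop:mon}, $NL$ is a monoidal
  quotient functor, so that we may again take $G=N$, with $F$ the inclusion and
  $u:\Id\To FG$. We equip $F$ with the isomorphisms $u_I:I\to\hat I$ and
  $u_{xy}:x\otimes y\to x\boxtimes y$, which are natural by~\eqref{eq:square}.
  Each of the axioms stating that $F$ and $u$ are monoidal compares two parallel
  equational morphisms with normal target, and thus holds by
  Lemma~\ref{lem:newman}.

  (2) By the same two propositions, the normalization functor of
  Theorem~\ref{thm:nf} is a monoidal quotient functor which restricts to the
  identity on~$\nf\C$.
\end{proof}

\subsection{Reduction to critical situations}

In~\cite[Sections~5.2 and~5.3]{CM17}, residuals and cylinders are required for
critical situations only. The weights are defined on all steps and relations in
context and, as in the examples given there, have to decrease whether or not the
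situation is critical. It remains to check that Theorem~\ref{thm:mon} applies
with the hypotheses in this form.

Suppose that there is no infinite equational path. An equational generator then
has a non-empty source, since it would otherwise apply to every word. Two
distinct coinitial steps, one of which is equational, are therefore in exactly
one of the following situations.
\begin{itemize}
\item They are of the form $gx'$ and $xh$. We read their residuals off the
  relation~$\chi_{g,h}$.
\item They overlap, and removing their largest common context leaves what is
  called a \emph{critical pair}. We put the residuals and the relation for this
  pair back in context.
\end{itemize}
Hence convergence and Assumption~\ref{asm:res} need only be checked on critical
pairs, and the resulting residuals commute with contexts. Cylinders are handled
similarly.

\begin{lem}
  \label{lem:trivial}
  A pair $(f,\alpha)$ as in Remark~\ref{rem:cyl} has a cylinder in the following
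  cases, and in their mirror images:
  \begin{enumerate}
  \item it is obtained by putting in context a pair which has a cylinder,
  \item $f=kx'$ and $\alpha=x\beta$, for a step $k:x\to x_1$ and a relation
    $\beta$ between paths $x'\to y'$,
  \item $f=kx'$ and $\alpha=\chi_{g,h}$, for steps $k:x\to x_1$, $g:x\to y$ and
    $h:x'\to y'$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For (1), put the computations and the derivation in context. Next, given paths
  $r:x\to y$ and $s:x'\to y'$, one of which is equational, a grid of exchange
  squares computes
  \[
    (rx')/(xs)=ry'\qquad\qquad(xs)/(rx')=ys.
  \]
  In case (2), both residuals of $f$ are thus $ky'$, and we take
  $\alpha/f=x_1\beta$. In case~(3), write $p=(yh)\circ(gx')$ and
  $q=(gy')\circ(xh)$, and let $y_1$ be the target of~$k/g$. Then
  \begin{align*}
    f/p&=((k/g)x')/(yh)=(k/g)y'
    &p/f&=(y_1h)\circ((g/k)x')\\
    f/q&=(ky')/(gy')=(k/g)y'
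    &q/f&=((g/k)y')\circ(x_1h)
  \end{align*}
  and $\alpha/f$ consists of one exchange for each step of~$g/k$.
\end{proof}

The pairs which are not critical in the sense of~\cite{CM17} fall under this
lemma, with one exception: those in which an equational step $e$ is itself a
side of~$\alpha$. These play no role in the cube law, and claim~(c) in the proof
of Theorem~\ref{thm:nf} holds directly for such a relation~$\alpha$. Indeed,
in~\cite{CM17} the weight $\omega_2$ also decreases on cylinders whose relation
has equational sides. For any step $g:z\to z'$, the mirror image of case~(2)
then gives
\[
  \omega_2(\chi_{e,e}z')<\omega_2(\chi_{e,e}z).
\]
No non-empty path is thus a cycle, and every endomorphism of $\C$ is an
identity. Since one side of $\alpha$ is equational, $N$ sends both sides to
endomorphisms of the same object, which are therefore equal.
Theorem~\ref{thm:mon} hence holds under the hypotheses of the theorems
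of~\cite[Sections~5.3 and~5.4]{CM17}, and contains both of them.

\begin{exa}
  Suppose that the only equational generator is $ba\to ab$. Each of its steps
  decreases the number of pairs of letters formed by a $b$ to the left of
  an~$a$, and two distinct occurrences of $ba$ never overlap. The presentation
  is thus convergent, hence coherent, whatever its other generators and
  relations are. This covers the running example of~\cite{CM17} and, exchanging
  $a$ and~$b$, its opposite, for which a separate variant of the cylinder
  property is introduced in~\cite[Section~5.5]{CM17}.
\end{exa}

\section{Conclusion}

The comparison of the three categories splits into two independent statements.
The equivalence between quotient and localization depends only on the equational
generators and their confluence diagrams. Weights and cylinders serve to
describe the quotient inside the presented category, and for this the cube law
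and the derivations $\alpha/e$ are enough. Both statements pass to monoidal
categories by the same formal argument. It would be interesting to know whether
the recursion of Theorem~\ref{thm:nf} can be adapted when the cube law holds
only up to exchange, or up to the relations of the presentation.

\begin{thebibliography}{99}

\bibitem{CM15}
F.~Clerc and S.~Mimram.
Presenting a category modulo a rewriting system.
In \emph{RTA 2015}, volume~36 of \emph{LIPIcs}, pages 89--105, 2015.

\bibitem{CM17}
P.-L.~Curien and S.~Mimram.
Coherent presentations of monoidal categories.
\emph{Logical Methods in Computer Science}, 13(3:31), 2017. arXiv:1705.03553.

\bibitem{Day72}
B.~Day.
A reflection theorem for closed categories.
\emph{Journal of Pure and Applied Algebra}, 2(1):1--11, 1972.

\bibitem{Deh00}
P.~Dehornoy.
On completeness of word reversing.
\emph{Discrete Mathematics}, 225:93--119, 2000.

\bibitem{GZ67}
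P.~Gabriel and M.~Zisman.
\emph{Calculus of Fractions and Homotopy Theory}.
Springer, 1967.

\bibitem{GM12}
Y.~Guiraud and P.~Malbos.
Higher-dimensional normalisation strategies for acyclicity.
\emph{Advances in Mathematics}, 231:2294--2351, 2012.

\bibitem{Hue80}
G.~Huet.
Confluent reductions: abstract properties and applications to term rewriting
systems.
\emph{Journal of the ACM}, 27(4):797--821, 1980.

\bibitem{Lev78}
J.-J.~L\'evy.
\emph{R\'eductions correctes et optimales dans le lambda-calcul}.
Th\`ese d'\'Etat, Universit\'e Paris~7, 1978.

\bibitem{Mim25}
S.~Mimram.
Rewriting techniques for relative coherence.
\emph{Logical Methods in Computer Science}, 21(3):7:1--7:47, 2025.
arXiv:2402.18170.

\bibitem{New42}
M.~H.~A.~Newman.
On theories with a combinatorial definition of ``equivalence''.
\emph{Annals of Mathematics}, 43(2):223--243, 1942.

\bibitem{SOK94}
C.~C.~Squier, F.~Otto, and Y.~Kobayashi.
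A finiteness condition for rewriting systems.
\emph{Theoretical Computer Science}, 131(2):271--294, 1994.

\end{thebibliography}
\end{document}
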